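\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title[Blow-up for compressible viscoelastic flows]{Finite-Time Blow-up for Compressible Viscoelastic Flows with Small Data in the Critical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

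\begin{abstract}
Three-dimensional compressible Hookean viscoelastic flows are known to exist globally when the data are small in the scaling invariant Besov space and also in a low-frequency norm. We prove that the second condition cannot be dropped. For the monatomic pressure law, a sufficiently large elastic modulus and arbitrary viscosities, we construct smooth compactly supported perturbations of the equilibrium, initially at rest and arbitrarily small in the critical space, whose density becomes infinite in finite time. A converging wave steepens, focuses as an elastic wave, and ends in a self-similar implosion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system of compressible viscoelastic flows in $\R^3$:
\begin{subequations}\label{sys}
\begin{align}
&\rho_t+\Dv(\rho u)=0,\\
&(\rho u)_t+\Dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\Dv u+\nabla P(\rho)=\alpha\Dv(\rho FF^\top),\\
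&F_t+u\cdot\nabla F=\nabla u\,F.
\end{align}
\end{subequations}
The unknowns are the density $\rho$, the velocity $u$ and the deformation gradient $F$. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda>0$, and $\alpha>0$ is the modulus of the Hookean energy $\frac\alpha2|F|^2$. We take the monatomic pressure law $P(\rho)=A\rho^{5/3}$, $A>0$. The initial data $(\rho_0,u_0,F_0)$ are close to the equilibrium $(1,0,I)$ and satisfy the structural conditions
\begin{equation}\label{str}
\Dv(\rho_0F_0^\top)=0,\qquad (F_0)_{lk}\partial_l(F_0)_{ij}=(F_0)_{lj}\partial_l(F_0)_{ik}.
\end{equation}

Up to a change of $A$ and $\alpha$, the system is invariant under
$$(\rho,u,F)(t,x)\mapsto(\rho,lu,F)(l^2t,lx).$$
With $B^s=\dot B^s_{2,1}(\R^3)$, this singles out the \emph{critical space}
\begin{equation}\label{crit}
(\rho_0-1,u_0,F_0-I)\in B^{3/2}\times B^{1/2}\times B^{3/2}.
\end{equation}
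Hu and Wang \cite{HW}, and independently Qian and Zhang \cite{QZ}, proved that data satisfying \eqref{str} give a global solution if they are small in \eqref{crit} \emph{and} $\|(\rho_0-1,F_0-I)\|_{B^{1/2}}$ is small. The last norm restricts only the low frequencies and is not invariant under the scaling. A hypothesis of the same kind appears in Danchin's theorem for the compressible Navier--Stokes equations \cite{Da}. It is therefore natural to ask whether the problem is globally well-posed for small data in the critical space itself.

We show that it is not. If $\alpha/A$ is large, every neighborhood of the equilibrium in \eqref{crit} contains $C^\infty$ data whose solution blows up in finite time (Theorem \ref{main}). No force is applied, and the viscosities are arbitrary.

The obstacle is that no linear mechanism can do this. Linear waves preserve the size of the $B^{3/2}$ norm, which controls $L^\infty$. We use three effects in succession, at a length scale where the viscosity is small.

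First, a converging compression wave steepens according to Burgers' equation, with the logarithm of the radius as time. A wave of critical norm of order one can thus arise from a distant wave of arbitrarily small critical norm.

Second, the Hookean force is the Laplacian in Lagrangian coordinates. When $\alpha/A$ is large the wave therefore focuses almost linearly, even at large amplitude. We make it collapse a small ball in a prescribed way, and Kirchhoff's formula shows that the motion stays injective.

Third, the pressure takes over at the end of the collapse. The projective symmetry of a monatomic gas turns this stage into an initial value problem for the Euler equations with small elastic and viscous terms. The focusing wave lets us choose its data, and we choose them near a self-similar implosion.

Many results on global solutions followed \cite{HW,QZ}; see \cite{HWu} for Sobolev data, \cite{PX} for $L^p$ critical spaces, and \cite{PXZ} for data without \eqref{str}. All of them restrict the low frequencies. Singularities of the inviscid system and a blow-up criterion for \eqref{sys} are studied in \cite{HWs}. For the compressible Navier--Stokes equations, implosion from large smooth data was discovered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and developed in \cite{BCG,CGSS,SWWZ}. We use the profile of Shao, Wang, Wei and Zhang \cite{SWWZ}. Our stability argument follows the scheme of \cite{MRRS,CGSS} (weighted energies, finitely many unstable modes, a topological argument), and is given in full since we need to include the elastic stress and an arbitrary exterior flow. The Burgers approximation of spherical waves is classical \cite{Wh,Ho}, and the projective symmetry was used for global existence by Serre \cite{Se}.

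Section 2 collects the tools. Section 3 reformulates the system for radial motions and states the theorem. Section 4 constructs the focusing inviscid solution, and Section 5 proves the stability of the implosion. The theorem is proved in Section 6, and two technical lemmas are proved in the appendix (Section 7).

\section{Basic Properties of Besov Spaces and Radial Solutions}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Also $\la x\ra=(1+|x|^2)^{1/2}$, and $\nabla^j$ is the tensor of all derivatives of order $j$. About Besov spaces we need only
\begin{equation}\label{besov}
\|h\|_{B^{3/2}}\lesssim\|\nabla h\|_{L^2}^{1/2}\|\nabla^2h\|_{L^2}^{1/2},\qquad
\|h(\cdot/l)\|_{B^s}\approx l^{3/2-s}\|h\|_{B^s}.
\end{equation}

A smooth even function $\phi$ will be regarded as a radial function on $\R^5$. Set
$$p(\phi)=\phi+y\cdot\nabla\phi .$$
The vector field $\phi(|y|)y$ on $\R^3$ has a symmetric gradient with eigenvalues $\phi,\phi,p(\phi)$, and $\Delta_{\R^3}(\phi y)=y\,\Delta_{\R^5}\phi$. For radial $h\in C_c^\infty(\R^5)$ and $m\ge4$, the inequalities of Hardy, Sobolev and Strauss give
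\begin{equation}\label{sob}
\begin{gathered}
\|h/|y|\|_{L^2}+\|h\|_{L^\infty}+\sum_{j=1}^{m-3}\|\la y\ra^2\nabla^jh\|_{L^\infty}\lesssim\|\nabla h\|_{H^{m-1}},\\
\|\la y\ra^2h\|_{L^\infty}\lesssim\|h\|_{H^3}.
\end{gathered}
\end{equation}
In one-dimensional formulas we write $y$ for $|y|$.

\begin{Lemma}\label{wave}
For $b\in C^\infty(\R)$, the function
$$\cT b(t,y)=\frac34\int_{-1}^1(1-\vartheta^2)\,b(t+y\vartheta)\,d\vartheta$$
is a radial solution of the wave equation on $\R^5$, and
$$p(\cT b)=\frac32\int_{-1}^1\vartheta^2\,b(t+y\vartheta)\,d\vartheta .$$
If $b=g'''$, then
\begin{equation}\label{Tg}
\cT b=\frac32\Big(\frac{g'(t+y)+g'(t-y)}{y^2}-\frac{g(t+y)-g(t-y)}{y^3}\Big).
\end{equation}
Every radial solution with data in $C_c^\infty$ has this form with $g\in C_c^\infty(\R)$.
\end{Lemma}

\begin{proof}
The identities follow by integration by parts. The right side of \eqref{Tg} is $y^{-1}\partial_y\Phi$, where $\Phi=\frac3{2y}(g(t+y)-g(t-y))$ is the general radial wave on $\R^3$. Conversely, given a radial wave $\phi$ on $\R^5$ with compactly supported data, $\Phi=-\int_y^\infty x\phi\,dx$ is such a wave on $\R^3$.
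\end{proof}

We quote the following result. One step of its proof is computer-assisted.

\begin{Proposition}[{\cite[Theorem 1.1]{SWWZ}}]\label{prof}
There are $r\in(\frac54,3-\sqrt3)$, $\eta_*\in(0,1)$ and a smooth radial pair $(\bar U,\bar S)$ on $\R^3$, with $\bar U=U_*(|\xi|)\xi/|\xi|$, such that
\begin{gather*}
(r-1)\bar U+(\xi+\bar U)\cdot\nabla\bar U+\tfrac13\bar S\nabla\bar S=0,\\
(r-1)\bar S+(\xi+\bar U)\cdot\nabla\bar S+\tfrac13\bar S\Dv\bar U=0,\\
\bar S\gtrsim\la\xi\ra^{1-r},\qquad|\nabla^j(\bar U,\bar S)|\lesssim_j\la\xi\ra^{1-r-j}\quad(j\ge0),
\end{gather*}
and
\begin{equation}\label{rep}
1+\min\{U_*',\,U_*/|\xi|\}-\tfrac13|\nabla\bar S|>\eta_*.
\end{equation}
\end{Proposition}

We fix this profile and set $\beta=(4r-5)/2$, so that $0<2\beta<1/10$.

\section{Reformulation and Main Result}

Data with $(\rho_0-1,u_0,F_0-I)\in C_c^\infty$ and $\rho_0>0$ have a unique local smooth solution, which depends continuously on the data. It can be continued as long as its $H^4$ norm is bounded and $\rho$ is bounded below; see \cite{VH,HWl}. Put
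$$\kappa=\frac{P'(1)}{\alpha+P'(1)},\qquad \ell=\kappa^{1/6}.$$
After a change of the time unit we have $\alpha=1-\kappa$ and $P'(\rho)=\kappa\rho^{2/3}$. Let $\nu=2\mu+\lambda$ in these units.

A \emph{radial motion} is a map $X(t,y)=\psi(t,|y|)y$ with $\psi>0$ and $p(\psi)>0$. It defines
$$u\circ X=X_t,\qquad F\circ X=\nabla X,\qquad \rho\circ X=1/\det\nabla X.$$
The first and third equations of \eqref{sys} then hold, and so does \eqref{str}, by Piola's identity and the symmetry of $\nabla^2X$. A smooth solution whose data have this form keeps it, by uniqueness. For such solutions the viscous force is $\nu\Delta u$, and $\Dv(\rho FF^\top)=\rho\,\Delta_yX$.

Let $J=\psi^2p(\psi)$. Then $\partial_yJ=y(\psi^2\Delta\psi+2\psi|\nabla\psi|^2)$, with the Laplacian of $\R^5$. Hence for $\nu=0$ the momentum equation becomes
\begin{equation}\label{psi}
\psi_{tt}=(1-\kappa)\Delta\psi+\kappa\cQ(\psi)\qquad\text{on }\R^5,
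\end{equation}
where
$$\cQ(\psi)=f(\psi)\Big(\Delta\psi+\frac{2|\nabla\psi|^2}\psi\Big),\qquad f(\psi)=\psi^{-4/3}p(\psi)^{-8/3}.$$

Our solutions start at a time $t=-R$ and blow up before $t=0$. For $t<0$ we introduce the projective variables
$$\tau=\ell^2/|t|,\qquad w=y/\ell,\qquad \zeta=\psi/|t|,\qquad z=\tau x/\ell^3 .$$
We have $\psi_{tt}=\ell^{-2}\tau^3\zeta_{\tau\tau}$, the operator $\cQ$ is homogeneous of degree $-3$, and $\kappa=\ell^6$. So \eqref{psi} is equivalent to
\begin{equation}\label{zeta}
\zeta_{\tau\tau}=(1-\kappa)\ell^2\tau^{-4}\Delta_w\zeta+\cQ(\zeta).
\end{equation}
In the variable $z$ the motion is $Z=\zeta w$. Its Eulerian unknowns $W=(v,\sigma,G)$ are
\begin{equation}\label{unk}
\begin{gathered}
v=\frac{u/\ell+z}\tau=Z_\tau,\qquad \sigma=\frac{3\ell^2\rho^{1/3}}\tau=3(\det\nabla Z)^{-1/3},\\
G=\frac{\sqrt{1-\kappa}}{\ell\tau}F=\sqrt{1-\kappa}\,\frac\ell{\tau^2}\nabla Z .
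\end{gathered}
\end{equation}
Let $G_k$ be the columns of $G$ and $\nu_\tau=27\nu\ell^2\tau^{-3}$. For radial motions, \eqref{sys} becomes
\begin{equation}\label{W}
\begin{cases}
v_\tau+v\cdot\nabla v+\frac13\sigma\nabla\sigma-G_k\cdot\nabla G_k=\nu_\tau\sigma^{-3}\Delta v,\\
\sigma_\tau+v\cdot\nabla\sigma+\frac13\sigma\Dv v=0,\\
\partial_\tau G_k+v\cdot\nabla G_k-G_k\cdot\nabla v=-2G_k/\tau .
\end{cases}
\end{equation}
The left side has the form $W_\tau+A^i(W)\partial_iW$, with symmetric matrices $A^i$ that are linear in $W$.

We can now state the main result.

\begin{Theorem}\label{main}
There is an absolute constant $a_0$ with the following property. Let $P(\rho)=A\rho^{5/3}$, $\alpha\ge a_0A$, $\mu>0$ and $2\mu+3\lambda>0$. For every $\varepsilon>0$ and $s>3/2$ there are data such that
\begin{itemize}
\item $u_0=0$, and $\rho_0-1$, $F_0-I$ belong to $C_c^\infty(\R^3)$;
\item $\rho_0\det F_0=1$, and \eqref{str} holds;
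\item $\|(\rho_0-1,F_0-I)\|_{B^{3/2}}+\|(\rho_0-1,F_0-I)\|_{B^s}\le\varepsilon$,
\end{itemize}
and the smooth solution of \eqref{sys} has a finite maximal existence time $T^*$. Moreover,
$$\rho(t,0)\approx(T^*-t)^{-3(r-1)/r}\qquad\text{as }t\uparrow T^*.$$
\end{Theorem}

\begin{Remark}
Since $B^{3/2}\subset L^\infty$, the critical norm of the solution blows up. Thus the theorem of \cite{HW,QZ} is false without its low-frequency hypothesis. The proof uses the dimension three, the exponent $5/3$ and the largeness of $\alpha/A$. We do not know whether these restrictions are needed, and we do not claim that the blow-up is stable.
\end{Remark}

\section{Estimates of an Inviscid Problem}

In this section we show that, starting from rest and from a small critical norm, one can produce any prescribed Cauchy data for \eqref{zeta} near $\tau=0$. All functions are radial on $\R^5$, the integer $m\ge9$ is fixed, and $\nabla$ without a subscript means $\nabla_w=\ell\nabla_y$.

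\begin{Definition}
A pair $(\zeta^0,\zeta^1)$ of smooth radial functions is \emph{admissible} if $\zeta^0$ and $p(\zeta^0)$ are positive, and $\zeta^0-1$ and $\zeta^1-|w|^2/5$ have compact support. A family of such pairs is \emph{bounded} if the positive lower bounds, the supports, and the bounds on the derivatives of each order of these two differences are uniform.
\end{Definition}

\begin{Proposition}\label{focus}
Let $\cP$ be a bounded family. There is $\tau_*\in(0,1)$ such that, for $\ell$ small and then $R$ large, each pair in $\cP$ determines a smooth radial motion solving \eqref{psi} for $-R\le t\le-\ell^2/\tau_*$. It depends continuously on the pair, $\psi-1$ has compact support, and the following hold.
\begin{enumerate}
\item[(i)] $\psi_t(-R)=0$. As $R\to\infty$, the map $X_0=X(-R)$ satisfies, uniformly on $\cP$,
$$\|\nabla_yX_0-I\|_{W^{1,\infty}(\R^3)}+\|\nabla_y^2X_0\|_{H^1(\R^3)}\to0.$$
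\item[(ii)] For $\ell\le\tau\le\tau_*$ and $\varrho\le1/(4\ell)$,
$$\|(\zeta,\zeta_\tau)(\tau)-(\zeta^0,\zeta^1)\|_{C^{m-3}(|w|\le\varrho)}\le C_\varrho(\tau^{3/4}+\ell^2\tau^{-3}).$$
\item[(iii)] Let $\cP'$ be another bounded family. There is $\tau'_*>0$, depending only on the bounds of $\cP'$, such that the following holds for $\tau_1$ small, then $\ell$ small, then $R$ large. Suppose a pair in $\cP'$ agrees with the given pair for $|w|\ge w_0$. Then \eqref{zeta} has a smooth solution $\zeta'$ on $[\tau_1,\tau_*']$, which is a radial motion and has the same Cauchy data as $\zeta$ at $\tau_1$ for $|w|\ge w_0+\ell/\tau_1$. At $\tau_1$ it satisfies the bound in {\rm(ii)} with respect to its own pair.
\end{enumerate}
\end{Proposition}

\begin{proof}
We construct an approximate solution in two steps and estimate the error in two more.

\medskip
{\bf First Step: A Focusing Linear Wave.}\quad
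Fix $b_0\in C_c^\infty(\R)$ that is positive on $(-1,2)$ and zero elsewhere. We require $b_0=1+t-t^2$ on $[-\frac12,\frac32]$ and $b_0\le\frac14$ off this interval. Near the endpoints of its support, $b_0$ equals $e^{-1/(1+t)}$ and $e^{-1/(2-t)}$. For $t\le0\le x$ we have
$$2-b_0(t+x)-b_0(t-x)\ge\min\{\tfrac12,\,2(|t|+x^2)\}.$$
Indeed, either both arguments lie in $[-\frac12,\frac32]$, or the sum of the two values is at most $\frac54+\frac14$. By Lemma \ref{wave}, for $t\le0$ both $1-\cT b_0$ and $p(1-\cT b_0)$ are comparable to
$$D=\min\{1,|t|+|y|^2\}.$$
Furthermore,
\begin{equation}\label{poly}
1-\cT b_0=|t|+t^2+|y|^2/5\qquad\text{in }\Omega=\{t\le0,\ |t|+|y|\le\tfrac12\}.
\end{equation}

Let $\phi_c$ be the linear wave with data
$$\phi_c(0)=\ell^2(\zeta^1-|w|^2/5),\qquad\partial_t\phi_c(0)=1-\zeta^0 .$$
By Lemma \ref{wave} and scaling, $\phi_c=-\cT b_c$ with $b_c=\ell B_1(t/\ell)+\ell^2B_2(t/\ell)$, where $B_1,B_2$ are third derivatives of test functions. The wave $\phi_c$ is supported in $||y|-|t||\lesssim\ell$, and for all $j\ge0$
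\begin{equation}\label{core}
|\nabla^j\phi_c|\lesssim\ell^3/t^2\quad(|t|\ge\ell),\qquad|\nabla^j\phi_c|\lesssim|t|+\ell^2\quad(|t|\le\ell).
\end{equation}

Put $b=b_0+b_c$ and $\psi^l=1-\cT b$. Kirchhoff's formula on $\R^3$ gives, for $t<0$,
$$\nabla_y(\phi_cy)=|t|\big(\text{a spherical mean of }\nabla_w(\zeta^0w)-I\big)+O(\ell^2).$$
Since $\nabla_w(\zeta^0w)\ge c_0I$ with $c_0>0$, \eqref{poly} shows that $\psi^l$ and $p(\psi^l)$ are at least $c_0|t|+|y|^2/5-C\ell^2$ in $\Omega$. Outside $\Omega$ we have $D\approx1$, while $\phi_c$ and $p(\phi_c)$ are $O(\ell)$. Together with \eqref{core}, this gives for small $\tau_*$ and $\ell$
\begin{equation}\label{lin}
\psi^l\approx p(\psi^l)\approx D,\qquad\la w\ra|\nabla^j\psi^l|\lesssim D\quad(j\ge1),
\end{equation}
in the region $t\le-\ell^2/\tau_*$, $|y|\le8$.

\medskip
{\bf Second Step: The Wave Far from the Origin.}\quad
For small $\ell$ we have $b\ge0$ and $M:=\int b\le3$. Let $U(s,q)$, $s\ge0$, solve
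$$U_s+UU_q=0,\qquad U(0,q)=\int_{-\infty}^qb .$$
This rarefaction wave is described in Lemma \ref{burg}. Let $g(s,q)$ satisfy $g_{qq}=U$ and $g=0$ for $q\le-1$. Put $Q=R^{1/2}$ and $g_Q=\chi_0(q/Q)g$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $i+j\ge2$,
$$\partial_s^i\partial_q^jg=(-1)^i\partial_q^{i+j-2}U^{i+1}/(i+1).$$
So Lemma \ref{burg} gives, when $3+3s\le Q$,
\begin{equation}\label{symb}
|\partial_s^i\partial_q^jg_Q|\lesssim
\begin{cases}\la q\ra^{2-i-j},&i+j\le2,\\ \one_{\{q\le3+3s\}}+Q^{-1}\one_{\{Q\le q\le2Q\}},&i+j=3.\end{cases}
\end{equation}
These bounds persist after any number of applications of $\ell\partial_q$ and $\ell\partial_s$. For small $\ell$ the constants do not depend on $\cP$.

Let $s(y)$ be $\kappa$ times a fixed smooth nonnegative function, with $s=0$ for $y\le8$ and $s=2\kappa\log y$ for $y\ge16$. For $-2R\le t\le0$ define
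$$\phi(t,y)=-\cT\big[\partial_q^3g_Q(s(y),\cdot)\big](t,y).$$
For $y\le8$ we have $1+\phi=\psi^l$. For $y\ge8$, \eqref{Tg} gives, with $q=t+y$,
$$\phi=-\tfrac32\big(y^{-2}\partial_qg_Q-y^{-3}g_Q\big)(s(y),q).$$
The support of $\phi$ lies in $|t|-1\le y\le|t|+2Q$. For $y\ge8$ we have $\frac32M/y\le\frac9{16}$, so Lemma \ref{wave} and \eqref{symb} give
\begin{equation}\label{far}
\tfrac13\le1+\phi,\ 1+p(\phi)\le2,\qquad|\nabla_{t,y}\phi|+|\nabla^j\nabla_{t,y}^2\phi|\lesssim y^{-2}.
\end{equation}

Let $\cR=\phi_{tt}-\Delta_y\phi-\kappa(\cQ(1+\phi)-\Delta_y\phi)$ be the residual of $1+\phi$ in \eqref{psi}. For frozen $s$, the function $\phi$ solves the wave equation. Hence \eqref{symb} gives, for $y\ge16$,
\begin{align*}
\phi_{tt}-\Delta_y\phi&=6\kappa y^{-3}\partial_s\partial_q^2g_Q+O(\kappa y^{-4}\log y),\\
f(1+\phi)-1&=4y^{-1}\partial_q^2g_Q+O(\la q\ra y^{-2}),\\
\Delta_y\phi&=-\tfrac32y^{-2}\partial_q^3g_Q+O(y^{-3}).
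\end{align*}
For $q\le Q$ the leading terms of $\cR$ add up to $6\kappa y^{-3}(U_s+UU_q)=0$. In the region $8\le y\le16$ we simply have $\cR=O(\kappa)$. Therefore
\begin{equation}\label{resfar}
|\nabla^j\cR|\lesssim\kappa\big(y^{-4}\log y+Q^{-1}y^{-3}\one_{\{Q\le q\le2Q\}}\big)\qquad(y\ge8).
\end{equation}
For $y\le8$ the function $\phi$ solves the wave equation exactly. By \eqref{poly}--\eqref{lin},
\begin{equation}\label{resnear}
|\nabla^j\cR|\lesssim\kappa D^{-4}\big(1+\ell t^{-2}\one_{\{||y|-|t||\lesssim\ell\}}\big)\qquad(y\le8,\ |t|\ge\ell).
\end{equation}
Consequently, for $j\le m$,
\begin{equation}\label{resL2}
\|\nabla^j\cR\|_{L^2(dy)}\lesssim
\begin{cases}\kappa|t|^{-3/2}\log(2|t|)+Q^{-1/2}(Q+|t|)^{-1},&|t|\ge1,\\
\kappa\big(|t|^{-11/4}+\ell^{3/2}t^{-4}\big),&\ell\le|t|\le1.\end{cases}
\end{equation}

To obtain zero initial velocity we add a mirror image:
$$\psi^a(t)=1+\phi(t)+\phi(-2R-t),\qquad-R\le t\le0 .$$
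By \eqref{resL2}, the residual of the mirror image is $O(R^{-5/4})$ in $L^2(dy)$. The two waves overlap only when $t+R\le Q+1$. Their cross terms are then $O(R^{-3})$ on a set of volume $O(R^4Q)$. Thus the mirror image adds $O(R^{-1/4})$ to the time integral of \eqref{resL2}.

Let $\psi$ solve \eqref{psi} with the Cauchy data of $\psi^a$ at $t=-R$. Then $\psi_t(-R)=0$. On the support of $\phi(-R)$ we have $y\approx R$ and $s\approx\kappa\log R$. By Lemma \ref{burg}, both $U_q$ and $U_{qq}$ are $O(s^{-3/4})$, and they are supported in an interval of length $O(s)$. It follows that
$$\|\nabla_y^2X_0\|_{H^1(\R^3)}\lesssim(\kappa\log R)^{-1/4}+R^{-1/4},\qquad\|\nabla_yX_0-I\|_{W^{1,\infty}}\lesssim R^{-1}.$$
This proves (i).

\medskip
{\bf Third Step: The Error for $t\le-\ell$.}\quad
Let $e=\psi-\psi^a$. By finite speed of propagation, $e=0$ for $y\le|t|-1$. We apply Lemma \ref{energy} in the variables $(\theta,w)=(t/\ell,y/\ell)$, with $A_0=1-\kappa$ and $B_0=\kappa$. Set $E=\sum_{j=0}^mE_j$ and make the bootstrap assumption $E\le\ell^{3/2}$.

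Here $D\ge\ell$, so $\kappa D^{-4}\le\ell^2$ and $c\approx1$. The hypotheses of the lemma follow from \eqref{sob}, \eqref{lin} and \eqref{far}. Moreover,
$$\Theta+\sup D^{-1}\big(|\partial_\theta\psi|+|\partial_\theta p(\psi)|\big)\lesssim\ell/|t| .$$
For $\psi^a$ this follows from \eqref{poly}, \eqref{core} and \eqref{far}. For $e$ it follows from \eqref{sob}, together with the support property when $|t|\ge2$. Let $\cR^a$ be the residual of $\psi^a$ in \eqref{psi}. Lemma \ref{energy} and Hardy's inequality give
$$\frac{dE}{dt}\le\frac{C\kappa}{|t|\min\{1,|t|\}^4}\,E+C\ell^{-3/2}\sum_{j\le m}\|\nabla^j\cR^a\|_{L^2(dy)} .$$
The integral of the coefficient of $E$ over $\ell\le|t|\le1$ is $O(\ell^2)$. On $|t|\ge1$, the residual at time $t$ is amplified by at most $|t|^{C\kappa}$. Take $C\kappa<1/8$. Then \eqref{resL2} yields, for $R$ large,
\begin{equation}\label{E1}
E\lesssim\ell^{-3/2}\big(\ell^{17/4}+R^{-1/8}\log R\big)\lesssim\ell^{11/4}.
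\end{equation}
This closes the bootstrap, and $\psi$ exists up to $t=-\ell$, that is, up to $\tau=\ell$.

\medskip
{\bf Fourth Step: The Collapse.}\quad
For $\ell\le\tau\le\tau_*$ put $\zeta^a=\psi^a/|t|$ and $\tilde e=\zeta-\zeta^a$. We apply Lemma \ref{energy} to \eqref{zeta}, with $A_0=(1-\kappa)\ell^2\tau^{-4}$, $B_0=1$ and the weight
$$\tilde D=D/|t|=\min\{\tau/\ell^2,\,1+\tau|w|^2\}\ge1 .$$
Set $\tilde E=\|\nabla\tilde e\|_{H^{m-1}}+\sum_{j=1}^mE_j$, and assume that $\tilde E$ is less than a small constant. The hypotheses of the lemma hold by \eqref{sob}, \eqref{lin} and \eqref{far}, and $\Theta\lesssim1$. At $\tau=\ell$ we have $c\approx\ell^{-1}$, $\tilde e=e/\ell$ and $\tilde e_\tau=(e_\theta+e)/\ell^2$. So \eqref{E1} gives $\tilde E(\ell)\lesssim\ell^{3/4}$.

In the region $y\le\frac14$, by \eqref{poly},
\begin{equation}\label{za}
\zeta^a=1+\frac{\ell^2}\tau+\frac{\tau|w|^2}5+\zeta_c,
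\end{equation}
where $\zeta_c=\phi_c/|t|$ is supported in $|w|\lesssim1$. With $\vartheta=\ell/\tau\le1$,
$$\zeta_c=\frac{\sin(\vartheta|\nabla|)}{\vartheta|\nabla|}(\zeta^0-1)+\tau\cos(\vartheta|\nabla|)\Big(\zeta^1-\frac{|w|^2}5\Big).$$
Hence $\partial_\tau\zeta$ and $\partial_\tau p(\zeta)$ are at least $-C(1+\ell^2\tau^{-3})$ in this region. Since $f$ is decreasing in $\zeta$ and in $p(\zeta)$, we get $\partial_\tau f\lesssim(1+\ell^2\tau^{-3})f$ there. For $y\ge\frac14$ we have $|\partial_\tau f|\lesssim\ell^8\tau^{-5}$, which is dominated by the negative term $\partial_\tau A_0$. So everywhere
$$\partial_\tau c^2\lesssim(1+\ell^2\tau^{-3})\,c^2,\qquad\text{and}\qquad\int_\ell^1(1+\ell^2\tau^{-3})\,d\tau\le2 .$$

The residual of $\zeta^a$ in \eqref{zeta} is $\ell^2\tau^{-3}\cR^a$. For $y\le\frac14$ it equals $\kappa\ell^2\tau^{-4}\Delta\zeta^a-\cQ(\zeta^a)$. Since $\kappa\ell^2\tau^{-4}\le\tilde D^{-4}$, it is bounded there, with its derivatives, by $C\tilde D^{-4}(\tau+\one_{\{|w|\lesssim1\}})$. This has $L^2(dw)$ norm $O(\tau^{-1/4})$. For $y\ge\frac14$ and $R$ large, the norm is $O(\ell^{11/2}\tau^{-3})=O(1)$, by \eqref{lin} and \eqref{resfar}.

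Finally, $\tilde D^{-4}\lesssim\min\{1,c\}$. Lemma \ref{energy} and Hardy's inequality therefore give
\begin{equation}\label{E2}
\frac{d\tilde E}{d\tau}\lesssim(1+\ell^2\tau^{-3})\tilde E+\tau^{-1/4},
\end{equation}
and so $\tilde E\lesssim\tau^{3/4}$. For small $\tau_*$ this closes the bootstrap. Part (ii) follows from \eqref{za} and \eqref{sob}.

To prove (iii), let $\zeta_c'$ be defined as $\zeta_c$, but from the second pair. The function $\zeta_c'-\zeta_c$ is supported in $|w|\le w_0+\ell/\tau$. Let $\zeta'$ solve \eqref{zeta} with the Cauchy data of $\zeta+\zeta_c'-\zeta_c$ at $\tau_1$, and compare it with $\zeta^a+\zeta_c'-\zeta_c$. The error at $\tau_1$ is again $\tilde e$, so its norm is $O(\tau_1^{3/4})$, with a constant depending on both families. For small $\ell$, the constants in \eqref{E2} and in the bootstrap for this comparison depend only on $\cP'$. Hence, if $\tau_1$ is small, $\zeta'$ exists up to a time $\tau_*'$ that depends only on $\cP'$.
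\end{proof}

\section{Stability of the Implosion}

In this section $\nabla=\nabla_z$ on $\R^3$. Given $\tau_1,T>0$, put for $\tau_1\le\tau<\tau_1+T$
$$L=\big(r(\tau_1+T-\tau)\big)^{1/r},\qquad L_0=L(\tau_1),\qquad\xi=z/L .$$
By Proposition \ref{prof}, $\bar W=L^{1-r}(\bar U,\bar S,0)(\xi)$ solves \eqref{W} with $\nu=0$. For a large constant $\Lambda$, fixed below, we use the weight
$$d=L(\Lambda+\la\xi\ra^r)^{1/r}\approx L+|z| .$$

\subsection{The Linearized Problem}
For $0<\gamma<1$ set $\omega=d^{2(r-1-\gamma)-3}$ and
$$\mathfrak e_{n,\gamma}(V)=\omega\sum_{j\le n}d^{2j}|\nabla^jV|^2 .$$

\begin{Lemma}\label{lemlin}
For every sufficiently large $n$ there are $M_0,R_1,c>0$ and a function $h(\xi)\approx1$ with the following property. The bilinear form
$$\cH_{n,\gamma}(V,V')=\int\omega\big(d^{2n}\nabla^nV\cdot\nabla^nV'+M_0h\,V\cdot V'\big)\,dz$$
satisfies $\cH_{n,\gamma}(V):=\cH_{n,\gamma}(V,V)\approx\int\mathfrak e_{n,\gamma}(V)$. Every smooth compactly supported solution of
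\begin{equation}\label{linW}
V_\tau+A^i(\bar W)\partial_iV+A^i(V)\partial_i\bar W=\Phi
\end{equation}
obeys
$$\frac12\frac d{d\tau}\cH_{n,\gamma}(V)+c\int d^{-r}\mathfrak e_{n,\gamma}(V)\le CL^{-r-2\gamma}\int_{|\xi|\le R_1}|L^{r-1}V|^2d\xi+\cH_{n,\gamma}(V,\Phi).$$
\end{Lemma}

\begin{proof}
Let $I_j=\int d^{2j-r}\omega|\nabla^jV|^2$ and $\bar A^i=A^i(\bar W)$. Integration by parts gives $I_j\le\epsilon I_n+C_\epsilon I_0$ for $j<n$. The same inequality without the factor $d^{-r}$ gives the equivalence of the norms.

Apply $\nabla^n$ to \eqref{linW} and test with $d^{2n}\omega\nabla^nV$. Three terms of top order carry a factor $n$. The first two come from the weight. We have
$$\partial_\tau\log d=-(\Lambda+\la\xi\ra^{r-2})d^{-r}\le-\Lambda d^{-r},\qquad|\bar A^i\partial_i\log d|\le C_0d^{-r},$$
where $C_0$ does not depend on $\Lambda$. The third is $-\partial_j\bar A^i\partial_iV'\cdot\partial_jV'$, with $V'=\nabla^{n-1}V=(v',\sigma',G')$. It equals
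$$-\partial_j\bar v^i\,\partial_iV'\cdot\partial_jV'-\tfrac13\partial_j\bar\sigma\,\big(\partial_i\sigma'\,\partial_jv'^i+\partial_iv'^i\,\partial_j\sigma'\big).$$
Under the integral we may replace $\partial_iv'^i\partial_j\sigma'$ by $\partial_jv'^i\partial_i\sigma'$. The error is at most $C_n(I_nI_{n-1})^{1/2}$. By \eqref{rep} and the decay of the profile, the expression is then at most
$$L^{-r}\min\{1-\eta_*,C_0\la\xi\ra^{-r}\}\,|\nabla^nV|^2\le\big((1-\eta_*)\Lambda+C_0\big)d^{-r}|\nabla^nV|^2 .$$
Fix $\Lambda$ with $\eta_*\Lambda\ge2C_0+1$. The three terms then contribute at most $-nI_n$. The other terms of top order are bounded by $CI_n$, with $C$ independent of $n$. So, for large $n$,
$$\frac12\frac d{d\tau}\int d^{2n}\omega|\nabla^nV|^2\le-I_n+C_nI_0+\int d^{2n}\omega\,\nabla^nV\cdot\nabla^n\Phi .$$

At order zero we take $h=\exp\big(K/(\Lambda+\la\xi\ra^r)\big)$. As $|\xi|\to\infty$,
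$$\partial_\tau\log h=-(Kr+o(1))d^{-r},\qquad|\bar A^i\partial_i\log h|=o(1)d^{-r}.$$
The other terms in the estimate for $\int h\omega|V|^2$ have coefficients bounded by $Cd^{-r}$, with $C$ independent of $K$. Choosing $K$ and then $R_1$ large, we get
$$\frac12\frac d{d\tau}\int h\omega|V|^2\le-I_0+C\int_{|\xi|\le R_1}d^{-r}\omega|V|^2\,dz+\int h\omega\,V\cdot\Phi .$$
It remains to add a large multiple $M_0$ of this inequality to the previous one.
\end{proof}

Fix $n\ge9$ so large that the lemma applies with $(n,\gamma)=(n,2\beta)$ and with $(k,\beta)$, where $k=n+4$. Since $\bar G=0$, the $(v,\sigma)$ components of \eqref{linW} form a closed system. In terms of
$$s=\log(L_0/L),\qquad Y(s,\xi)=L^{r-1}(V_v,V_\sigma)(\tau,L\xi),$$
it reads $Y_s=\cL Y+L^{2r-1}(\Phi_v,\Phi_\sigma)$, with $\cL$ independent of $s$. Let $\cX$ be the completion of the radial $C_c^\infty$ pairs in the norm
$$\|Y\|^2=L^{4\beta}\cH_{n,2\beta}(V_v,V_\sigma,0)\approx\sum_{j\le n}\int\la\xi\ra^{2(j+r-1-2\beta)-3}|\nabla^j_\xi Y|^2d\xi .$$
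This norm does not depend on time. By Lemma \ref{lemlin}, $e^{s\cL}$ is a strongly continuous semigroup on $\cX$, and
$$\|e^{s\cL}Y\|^2\le e^{-4\beta s}\|Y\|^2+C\int_0^s\|e^{s'\cL}Y\|^2_{L^2(|\xi|\le R_1)}ds' .$$
By Rellich's theorem, the last term tends to zero along weakly null sequences. So the essential norm of $e^{s\cL}$ is at most $e^{-2\beta s}$.

The spectral decomposition for quasi-compact semigroups \cite[Section V.3]{EN} now provides numbers $\beta<\beta_-<\beta_1<\beta_+<2\beta$, a finite rank projection $\Pi$ commuting with the semigroup, and an inner product on $\cX_u=\Pi\cX$, such that
\begin{equation}\label{spec}
\|e^{s\cL}(1-\Pi)\|\le Ce^{-\beta_+s},\qquad(\cL a,a)\ge-\beta_-|a|^2\quad(a\in\cX_u).
\end{equation}
By density there is a linear map $\mathcal J$ from $\cX_u$ to the radial $C_c^\infty$ pairs with $\Pi\mathcal Ja=a$. Let $\mathfrak B=\{a\in\cX_u:|a|\le2\}$.

\subsection{The Nonlinear Problem}
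For $a\in\mathfrak B$ and a constant $\eta_1$, set
\begin{equation}\label{target}
W^a=\bar W(\tau_1)+\eta_1L_0^{1-r+\beta}\big((\mathcal Ja)(z/L_0),0\big).
\end{equation}
This function does not depend on $\tau_1$. We take $T$ so small that the second term is supported in $|z|\le\frac18$.

\begin{Proposition}\label{implode}
There are $\eta_1,T_0>0$, and for each $T\le T_0$ a number $\delta>0$, with the following property. Let $0<\tau_0<\tau_1$ and $\ell\tau_1^{-2}\le\delta$. For $a\in\mathfrak B$, let $W^0_a$ and $W'_a$ be smooth solutions of \eqref{W} with $\nu=0$, on $[\tau_0,\tau_1]$ and on $[\tau_1,\tau_1+T]$ respectively. Assume that they come from radial motions equal to the identity outside a fixed ball. Assume that $W_a^0$ is continuous in $a$, and that the derivatives of $W_a'$ and the lower bound of $\sigma_a'$ are uniform in $a$. Suppose that
\begin{equation}\label{hyp}
\|W_a^0(\tau_1)-W^a\|_{C^{k+2}(|z|\le5)}\le\delta,\qquad W'_a(\tau_1)=W^0_a(\tau_1)\ \text{ for }|z|\ge\tfrac12 .
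\end{equation}
Then for every sufficiently small $\nu>0$ there is $a\in\mathfrak B$ such that the solution $W$ of \eqref{W} with $W(\tau_0)=W_a^0(\tau_0)$ exists on $[\tau_0,\tau_1+T)$, and $\sigma(\tau,0)\approx L^{1-r}$ for $\tau\ge\tau_1$.
\end{Proposition}

\begin{proof}
The constants are chosen in the order $\eta$, $\eta_1$, $T$, $\delta$, $\nu$, where $\eta$ is the size of the bootstrap below. Constants $C_e$ may depend on $W_a^0$, $W_a'$, $\tau_0$, $\tau_1$ and $\ell$; the other constants do not. The term $-2G/\tau$ has a favorable sign in every energy estimate, and we omit it.

\medskip
{\bf Step 1: The inviscid limit.}
The difference $V=W-W_a^0$ solves
\begin{equation}\label{diff}
V_\tau+A^i(W)\partial_iV+A^i(V)\partial_iW_a^0=(\nu_\tau\sigma^{-3}\Delta v,0,0).
\end{equation}
Write $\Delta v=\Delta V_v+\Delta v_a^0$, where the last term has compact support. In the $H^k$ estimate, one integration by parts in the viscous term produces $-\nu_\tau\int\sigma^{-3}|\nabla^{k+1}V_v|^2$. This absorbs the other terms with $k+1$ derivatives. So, as long as $\|V\|_{H^k}$ is small,
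$$\frac d{d\tau}\|V\|^2_{H^k}\le C_e(\|V\|^2_{H^k}+\nu).$$
Hence $W$ exists up to $\tau_1$ for small $\nu$, and $\|V(\tau_1)\|^2_{H^k}\le C_e\nu$.

The solution $\bar W$ is smooth on $\frac12\le|z|\le5$, uniformly in $T$. For $T_0$ small, \eqref{hyp} and the local energy estimate on shrinking annuli give
\begin{equation}\label{shell}
\|W_a'-\bar W\|_{C^k(1\le|z|\le4)}\lesssim\delta\qquad(\tau_1\le\tau<\tau_1+T).
\end{equation}

\medskip
{\bf Step 2: The bootstrap and the exterior region.}
From now on let $V=W-\bar W$ and $\tilde V=\chi V$, where $\chi$ is a radial cut-off equal to $1$ on $|z|\le3$ and supported in $|z|<4$. Let $Y$ be associated with $\tilde V$ as above, and put
$$\mathsf y(s)=\frac{e^{\beta_1s}\,\Pi Y(s)}{\eta_1L_0^\beta}.$$
Let $\vartheta=\vartheta_0(|z|-C_1(\tau-\tau_1))$. Here $\vartheta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[\frac52,\infty)$, and $C_1T\le\frac12$. Define
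$$\mathcal E=\sum_{j\le k}\int\vartheta^2|\nabla^j(W-W_a')|^2 .$$
We claim that, as long as $|\mathsf y|\le3$,
\begin{equation}\label{boot}
\cH_{k,\beta}(\tilde V)\le\eta^2,\qquad\mathcal E\le\nu^{1/2}.
\end{equation}

Assume \eqref{boot} on a time interval. By \eqref{shell}, $\|V\|_{H^k(3\le|z|\le4)}\le\eta$ when $\delta$ and $\nu$ are small. Sobolev's inequality on balls of radius comparable to $d$ gives
\begin{equation}\label{point}
|\nabla^jV|\lesssim\eta\,d^{1-r+\beta-j}\quad(j\le k-2),\qquad\sigma\approx d^{1-r}\qquad\text{for }|z|\le4 .
\end{equation}
In particular we can take for $C_1$ an absolute bound for the characteristic speeds on $2\le|z|\le3$.

Now repeat the estimate of Step 1 for $W-W_a'$, with the weight $\vartheta^2$. The hyperbolic terms in which $\vartheta$ is differentiated have a favorable sign, by the choice of $C_1$. The viscous ones leave $C\nu_\tau\int|\nabla\vartheta|^2|\nabla^j(W-W_a')|^2\le C_e\nu$, by \eqref{boot}. Thus $\mathcal E'\le C_e(\mathcal E+\nu)$. Since $\mathcal E(\tau_1)\le C_e\nu$, we get $\mathcal E\le C_e\nu$. This improves the second bound in \eqref{boot}.

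\medskip
{\bf Step 3: Decay in the core.}
The function $\tilde V$ solves \eqref{linW} with
\begin{equation}\label{Phi}
\Phi=-A^i(V)\partial_i\tilde V+\partial_i\chi\,A^i(W)V+\chi\,(\nu_\tau\sigma^{-3}\Delta v,0,0).
\end{equation}
Take $\nu_\tau\le\eta$. Since $4r-5=2\beta$ and $n+2=k-2$, \eqref{point} gives
$$|\nabla^j\Phi|\lesssim\eta\,d^{1-2r+2\beta-j}+\eta\one_{\{3\le|z|\le4\}}\qquad(j\le n).$$
Therefore
\begin{equation}\label{force}
\|L^{2r-1}(\Phi_v,\Phi_\sigma)\|\lesssim\eta L^{2\beta}=\eta L_0^{2\beta}e^{-2\beta s}.
\end{equation}
By \eqref{hyp} and Step 1, $Y(0)=\eta_1L_0^\beta\mathcal Ja+o(1)$ as $\delta,\nu\to0$. Take $T$ so small that $\eta L_0^\beta\le\eta_1$. Duhamel's formula, \eqref{spec} and the bound $|\mathsf y|\le3$ yield
\begin{equation}\label{decay}
\|Y(s)\|\lesssim\eta_1L_0^\beta e^{-\beta_1s}.
\end{equation}

The component $G$ is controlled by conservation of mass. Let $\tilde\rho=(\sigma/3)^3$, and let $\bar m$ be its mean over the ball of radius $|z|$. Since $\tilde\rho\det\nabla Z=1$ and the motion is radial, the eigenvalues of $\nabla Z$ are $\bar m^{-1/3}$, $\bar m^{-1/3}$ and $\bar m^{2/3}/\tilde\rho$. By \eqref{point} they are $O(L^{r-1})$ for $|\xi|\le R_1$. By \eqref{unk}, $|L^{r-1}G|\lesssim\delta L^{2(r-1)}$ there. As $2(r-1)>\beta_1$, we obtain for small $\delta$
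\begin{equation}\label{loc}
\int_{|\xi|\le R_1}|L^{r-1}V|^2d\xi\lesssim\eta_1^2L_0^{2\beta}e^{-2\beta_1s}.
\end{equation}

\medskip
{\bf Step 4: The weighted energy.}
We apply Lemma \ref{lemlin} with $(k,\beta)$, and write $\mathfrak e=\mathfrak e_{k,\beta}(\tilde V)$. Consider the contributions of the three terms in \eqref{Phi} to $\cH_{k,\beta}(\tilde V,\Phi)$.

In the first term we integrate the part with $k+1$ derivatives by parts, using the symmetry of $A^i$. In each product, one factor has at most $k-2$ derivatives and is bounded by \eqref{point}. The contribution is at most $C\eta\int d^{-r}\mathfrak e+C\eta^2$. The second term is supported in $3\le|z|\le4$ and contributes at most $C\eta^2$.

In the third term we write $\chi\Delta v=\Delta\tilde V_v+[\chi,\Delta]V_v+\chi\Delta\bar v$. One integration by parts gives the dissipation
$$-\nu_\tau\int\sigma^{-3}d^{2k}\omega|\nabla^{k+1}\tilde V_v|^2 .$$
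It absorbs all terms with $k+1$ derivatives, including the one coming from $[\chi,\Delta]V_v$ after one more integration by parts. Since $\sigma^{-3}d^{-2}\approx d^{2\beta-r}$, what remains is bounded by
$$C\nu_\tau\Big(\int d^{2\beta-r}\mathfrak e+\eta^2+\int_{|z|\le4}d^{\beta-r-3/2}\mathfrak e^{1/2}\Big)\le\frac c2\int d^{-r}\mathfrak e+C\eta^2+C\nu_\tau^2L^{2\beta-r}.$$

For small $\eta$, the integrals of $d^{-r}\mathfrak e$ are absorbed by the left side in Lemma \ref{lemlin}. We integrate in time, using $ds=L^{-r}d\tau$, \eqref{loc} and $\beta_1>\beta$. The result is
$$\cH_{k,\beta}(\tilde V)\le C\eta_1^2+CT\eta^2+o(1)\qquad(\delta,\nu\to0).$$
Choose $\eta_1$ with $C\eta_1^2\le\eta^2/4$, and then $T$ small. This improves the first bound in \eqref{boot}, and the claim is proved. In particular, the solution can be continued as long as $|\mathsf y|\le3$ and $L>0$.

\medskip
{\bf Step 5: Choice of the parameter.}
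By \eqref{spec} and \eqref{force},
$$\frac12\frac d{ds}|\mathsf y|^2\ge(\beta_1-\beta_-)|\mathsf y|^2-C\frac\eta{\eta_1}L_0^\beta|\mathsf y| .$$
For small $T$ the right side is positive when $1\le|\mathsf y|\le3$. Also $|\mathsf y(0)-a|\le\frac12$.

Suppose that for every $a\in\mathfrak B$ the value $|\mathsf y|=3$ is reached at a finite first time $s(a)$. By transversality, $a\mapsto\mathsf y(s(a))$ is a continuous map from $\mathfrak B$ to $\cX_u\setminus\{0\}$. For $|a|=2$ the path $\mathsf y$ never vanishes. So the restriction of this map to $\partial\mathfrak B$ is homotopic to the identity in $\cX_u\setminus\{0\}$, which contradicts Brouwer's theorem. Hence for some $a$ we have $|\mathsf y|<3$ for all $s$, and \eqref{point} gives the conclusion.
\end{proof}

\section{Finite-Time Blow-up}

We now prove Theorem \ref{main}. Let $m=k+9$.

\subsection{The Data to Be Reached}
Let $T\le T_0$, and let $v^a,\sigma^a$ be the components of $W^a$ in \eqref{target}. Let $\bar m(z)$ be the mean of $(\sigma^a/3)^3$ over the ball of radius $|z|$. On $|z|\le6$, the map $z\mapsto\bar m^{1/3}z$ is a radial diffeomorphism with Jacobian $(\sigma^a/3)^3$. Write its inverse as $\zeta^0w$, and define $\zeta^1$ by $\zeta^1w=v^a(\zeta^0w)$. Let $w_0$ be the radius $|w|$ that corresponds to $|z|=\frac14$.

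On $\frac14\le|z|\le6$, the functions $v^a$ and $\sigma^a$ are smooth and $\sigma^a$ is bounded below, uniformly in $T$ and $a$. Since $\sigma^a\approx(L_0+|z|)^{1-r}$ and $3(r-1)<3$, we also have $w_0\approx1$ uniformly. We can therefore extend $(\zeta^0,\zeta^1)$ outwards to an admissible pair, continuous in $a$, whose bounds on $|w|\ge w_0$ do not depend on $T$. For each $T$, these pairs form a bounded family $\cP$.

Next we continue the restrictions to $|w|\ge w_0$ inwards, keeping these uniform bounds. This gives a second family $\cP'$ whose bounds do not depend on $T$. Hence neither does the number $\tau_*'$ in Proposition \ref{focus}. We fix $T\le\min\{T_0,\tau'_*/2\}$, and let $\delta$ be given by Proposition \ref{implode}.

\subsection{Proof of the Theorem}
Choose $\tau_1\le\min\{T,\tau_*\}$ small, and then $\ell_0$ small. Both are absolute constants. The condition $\ell\le\ell_0$ is the condition $\alpha\ge a_0A$ of the theorem. Fix such an $\ell$, let $R$ be large, and put $\tau_0=\ell^2/R$.

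Let $W_a^0$ and $W_a'$ be the Eulerian unknowns \eqref{unk} of the solutions $\zeta$ and $\zeta'$ of Proposition \ref{focus}. By (ii), and because $G=O(\ell\tau_1^{-2})$ on bounded sets, the first condition in \eqref{hyp} holds. By (ii) and (iii), at time $\tau_1$ both motions map the ball $|w|\le w_0+\ell/\tau_1$ into $|z|\le\frac12$. Their Cauchy data agree outside this ball, so the second condition in \eqref{hyp} holds as well.

The initial data are $u_0=0$, $F_0=\nabla X_0\circ X_0^{-1}$ and $\rho_0=1/\det F_0$. They have the first two properties in the theorem. By (i) and the chain rule,
$$\|\nabla(\rho_0,F_0)\|_{H^1}\to0\qquad(R\to\infty),$$
uniformly in $a$. By \eqref{besov}, we can fix $R$ so that $\|(\rho_0-1,F_0-I)\|_{B^{3/2}}\le c\varepsilon$, with $c$ a small constant. The $B^s$ norms of these data are then bounded uniformly in $a$.

For each sufficiently small viscosity $\nu'>0$, Proposition \ref{implode} gives a value of $a$ for which the solution blows up at $t^*=-\ell^2/(\tau_1+T)$. By \eqref{unk},
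$$\rho(t,0)\approx(t^*-t)^{-3(r-1)/r}\qquad\text{as }t\uparrow t^*.$$

Finally, let $\nu$ be the given viscosity and $l=\nu/\nu'$. Replace $(\rho,u,F)(t,x)$ by $(\rho,u,F)(t/l-R,x/l)$. This is a solution with viscosity $\nu$ and the same $P$ and $\alpha$, and it starts from rest at time $0$. By \eqref{besov}, the $B^{3/2}$ norm of its data is at most $Cc\varepsilon$. The $B^s$ norm is multiplied by $O(l^{3/2-s})$, which tends to zero with $\nu'$. This completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

We prove here the two lemmas used in Section 4. The first is an energy inequality for equations of the form \eqref{psi} and \eqref{zeta}.

\begin{Lemma}\label{energy}
Let $m\ge9$, $A_0=A_0(\theta)>0$, and let $B_0>0$ be a constant. Let $\varphi$ be a smooth radial solution of
$$\varphi_{\theta\theta}=A_0\Delta\varphi+B_0\cQ(\varphi)\qquad(w\in\R^5).$$
Let $\varphi^a$ be smooth and radial, with residual $\cR$ in this equation, and let $e=\varphi-\varphi^a$ have compact support. Suppose that, for a positive function $D$ and a constant $K$,
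\begin{gather*}
D/K\le\varphi^a,\ p(\varphi^a)\le KD,\qquad\la w\ra|\nabla^j\varphi^a|\le KD\quad(1\le j\le m+2),\\
|e|+\la w\ra\sum_{j=1}^{m-3}|\nabla^je|\le\frac D{2K}.
\end{gather*}
Set $c^2=A_0+B_0f(\varphi)$, $E_j^2=\int|\nabla^je_\theta|^2+c^2|\nabla^{j+1}e|^2$, and
$$\Theta=\sup_w\frac1D\Big(|\nabla\varphi^a|+\la w\ra\sum_{j=2}^{m+2}|\nabla^j\varphi^a|+\la w\ra\sum_{j=1}^{m-3}|\nabla^je|\Big).$$
Then, for $0\le j\le m$,
$$\frac{dE_j}{d\theta}\le\sup_w\frac{(\partial_\theta c^2)_+}{c^2}\,E_j+\|\nabla^j\cR\|_{L^2}+C_{K,m}B_0\Theta\Big\|D^{-4}\Big(\frac{|e|}{\la w\ra}+\sum_{i=1}^{j+1}|\nabla^ie|\Big)\Big\|_{L^2}.$$
\end{Lemma}

\begin{proof}
The function $f$ is homogeneous of degree $-4$ in $(\varphi,p(\varphi))$, and $\varphi\approx p(\varphi)\approx D$. So $|\nabla c^2|\lesssim B_0D^{-4}\Theta$. By the usual energy identity, it suffices to show that
\begin{equation}\label{ptw}
\big|\nabla^j(\cQ(\varphi)-\cQ(\varphi^a))-f(\varphi)\Delta\nabla^je\big|\lesssim D^{-4}\Theta\Big(\frac{|e|}{\la w\ra}+\sum_{i=1}^{j+1}|\nabla^ie|\Big).
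\end{equation}

The expression $\nabla^j\cQ(\varphi)$ is a sum of terms $\mathsf g(\varphi,p(\varphi))\,q_1\cdots q_N$, with $\mathsf g$ homogeneous of degree $-3-N$. Each $q_i$ is a derivative of $\varphi$ of positive order, or a coordinate $w_l$ times a derivative of order at least two. Among the factors without a coordinate, there is either one of order at least two, or there are two. The only term with $N=1$ is $f\Delta\nabla^j\varphi$. In the other terms every factor has order at most $j+1$, and the orders of any two factors add up to at most $j+3$.

Subtract the same term for $\varphi^a$ and expand. The difference of the coefficients is
$$O\big(D^{-4-N}\la w\ra(|e|/\la w\ra+|\nabla e|)\big).$$
In each of the remaining products we single out the derivative of $e$ of highest order. Any other derivative of $e$ has order at most $(m+3)/2\le m-3$.

In both cases we may have to dispose of one extra weight $\la w\ra$. We attach it to a factor that carries no coordinate, of order at least two if possible. After this, every factor that was not singled out is $O(D)$. At least one of them is $O(D\Theta)$, by the property of the factors stated above. This proves \eqref{ptw}.
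\end{proof}

The second lemma describes the rarefaction wave.

\begin{Lemma}\label{burg}
Let $b=b_0+b_c$ and $U$ be as in Section 4, with $\ell$ small. Then $U$ is smooth for $s\ge0$, $0\le U\le M$, and $U_q\ge0$ is supported in $-1\le q\le2+Ms$. Moreover,
$$|(\ell\partial_q)^jU_q|\le C_j\quad(j\ge0),\qquad|U_q|+|U_{qq}|\le C_\cP\,s^{-3/4}\quad(s\ge1),$$
where $C_j$ does not depend on $s$, $\ell$ or $\cP$.
\end{Lemma}

\begin{proof}
Let $U_0=U(0,\cdot)$. Since $b\ge0$, the map $x\mapsto q=x+sU_0(x)$ is a diffeomorphism, and $U(s,q)=U_0(x)$. Thus $\partial_q=(1+sb)^{-1}\partial_x$ and $U_q=b/(1+sb)$. This gives the first assertions and the bounds on $U_q$. By induction, for $j\ge1$, the derivative $\partial_q^jU_q$ is a linear combination of the terms
$$s^{i-1}b^{(j_1)}\cdots b^{(j_i)}(1+sb)^{-j-i-1},\qquad j_1+\dots+j_i=j,\quad j_l\ge1 .$$

The form of $b_0$ at the ends of its support gives $|b_0^{(l)}|\le C_{l,\epsilon}b_0^{1-\epsilon}$ for every $\epsilon>0$. On the support of $b_c$ we have $b\approx1$ and $\ell^l|b_c^{(l)}|\le C_\cP\ell\le1$, for the finitely many orders $l$ that we use. Hence $\ell^l|b^{(l)}|\lesssim b^{1-1/j}$. Since $i\le j$, each term above, multiplied by $\ell^j$, is at most $C(sb)^{i-1}(1+sb)^{-i}\le C$.

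Finally, $|b'|\le C_\cP b^{3/4}$, so $|U_{qq}|=|b'|(1+sb)^{-3}\le C_\cP s^{-3/4}$.
\end{proof}

\end{document}
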